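\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\one}{\hat{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\hgt}{height}

\begin{document}

\title[Frankl's Conjecture for small height or dimension]{Frankl's Conjecture reduces to lattices of doubly logarithmic dimension or of small height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Frankl's Union-Closed Conjecture is equivalent to its restriction to a very narrow class of lattices. If the conjecture fails, then it fails for arbitrarily large lattices $L$ of height $O((\log\log|L|)^2)$, and for arbitrarily large lattices of order dimension $O(\log\log|L|)$. In both cases the top element may be taken to be a join of three join-irreducibles, whereas the conjecture is known when two suffice. We also show that for every family of sets $\A$, either $\A$ is an FC-family, or the conjecture for families containing $\A$ is equivalent to the full conjecture.
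\end{abstract}

\maketitle

\section{Introduction}

\subsection{Frankl's Conjecture}

Lattices, sets and families of sets are finite throughout, and logarithms are to base $2$. An element of a lattice is \emph{join-irreducible} if it covers exactly one element. Our subject is the lattice form of the union-closed sets conjecture.

\begin{conjecture}[Frankl's Conjecture]\label{conj:Frankl}
Every lattice $L$ with $|L|\geq2$ has a join-irreducible $a$ such that $|[a,\one]|\leq\frac12|L|$.
\end{conjecture}

The survey \cite{BS} describes the history of the problem. Gilmer \cite{Gilmer} proved the statement with $\frac12|L|$ replaced by $(1-\theta)|L|$ for an absolute constant $\theta>0$. The constant was soon raised to $(3-\sqrt5)/2$ \cite{AHS,CL,Pebody,Sawin}, and recent preprints \cite{CS,Jiang} reach about $0.38288$.

The exact statement is known under various structural hypotheses. Abdollahi, Woodroofe and Zaimi \cite{AWZ} proved it whenever $\one=m\vee x\vee y$, where $m\neq\one$ is left-modular and $x,y$ are join-irreducible, and they deduced it for subgroup lattices. In particular, it holds when $\one$ is a join of two join-irreducibles. It holds for planar lattices, that is, for order dimension at most $2$ (see \cite{CzS,JWK}). Tian \cite{Tian} proved it for lattices of height at most $4$, and height $5$ is treated in the recent preprint \cite{Five}.

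\subsection{Height, dimension, and generation}

The \emph{height} of a poset is the number of steps in a longest chain. Its \emph{dimension} is the least $d$ for which it is an induced subposet of a product of $d$ chains.

The results above suggest looking for further cases among lattices that have few generators for $\one$, or that have small height or dimension. Our main theorem shows that these cases already contain the whole problem.

\begin{thm}\label{thm:Main}
Suppose that Frankl's Conjecture is false. Then there is a constant $C$ such that
\begin{enumerate}
\item there are arbitrarily large counterexamples $L$ with $\hgt L\leq C(\log\log|L|)^2$, and
\item there are arbitrarily large counterexamples $L$ with $\dim L\leq C\log\log|L|$.
\end{enumerate}
In both parts, $L$ can be chosen so that $\one$ is a join of three join-irreducibles.
\end{thm}

\begin{cor}\label{cor:Equiv}
Let $\omega$ be any function tending to infinity. The following are equivalent.
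\begin{enumerate}
\item Frankl's Conjecture holds.
\item It holds for all sufficiently large $L$ in which $\one$ is a join of three join-irreducibles and $\hgt L\leq\omega(|L|)\,(\log\log|L|)^2$.
\item It holds for all sufficiently large $L$ in which $\one$ is a join of three join-irreducibles and $\dim L\leq\omega(|L|)\,\log\log|L|$.
\end{enumerate}
\end{cor}

Thus, extending the criterion of \cite{AWZ} from two join-irreducibles to three is the same as proving the conjecture, even when $m=\hat0$.

For comparison, the direct powers of a counterexample are counterexamples, but their height and dimension are proportional to $\log|L|$. One can enlarge a lattice cheaply by multiplying it by a long chain, or by a large lattice of height $2$. The new factor then supplies a join-irreducible that satisfies the conjecture. The work in Theorem~\ref{thm:Main} is to insert such factors while keeping \emph{every} join-irreducible below more than half of the elements.

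\subsection{Mixing union-closed families}

We carry out our constructions with sets. Union-closed families are assumed nonempty, but need not contain $\emptyset$. We call a union-closed family \emph{thin} if it has at least two members and each point lies in fewer than half of them. Thin families exist if and only if Conjecture~\ref{conj:Frankl} fails (Lemma~\ref{lem:Dictionary}). We write $\F\times\G=\{A\cup B:A\in\F,\ B\in\G\}$, where the ground sets are first made disjoint, and we write $\G^r$ for the $r$-fold product.

Suppose that we have a list of union-closed families in which every point is rare on average. Their union is usually not union-closed, and closing it up destroys the frequencies. The next theorem says that a single thin family repairs this at logarithmic cost.

\begin{thm}[Mixing Theorem]\label{thm:Mixing}
For every thin family $\G$ there is a constant $c$ with the following property. Let $\F_1,\dots,\F_m$ be union-closed subfamilies of a union-closed family $\K$, and put
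\[
s=\sum_{i=1}^m|\F_i|,\qquad t=\frac{m|\K|}{s}.
\]
Let $0<\eta\leq\frac12$, and suppose that every point $u$ satisfies
\[
\sum_{i=1}^m|\{A\in\F_i:u\in A\}|\leq\left(\tfrac12-\eta\right)s.
\]
Then for some $r\leq c\log(mt/\eta)$ there is a thin family $\HH$ with
\[
\K\times\{W\}\subseteq\HH\subseteq\K\times\G^r,
\]
where $W$ is the largest member of $\G^r$.
\end{thm}

The proof attaches auxiliary blocks so that unions from two different classes are scarce. That counting principle appears in a construction of Kahn, which is described and developed by Wang \cite{Wang}; see also \cite{EIL}. Wang uses Boolean blocks, whose points are allowed to be frequent. We use copies of $\G$, and we select them by an error-correcting code to keep their number small.

The second ingredient of Theorem~\ref{thm:Main} is unconditional. It supplies inputs to the Mixing Theorem that are extremely large in comparison with $m$, $t$ and $1/\eta$.

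\begin{thm}\label{thm:Input}
For every sufficiently large integer $E$ there are $\F_1,\dots,\F_m$, $\K$ and $\eta$ as in Theorem~\ref{thm:Mixing}, with $|\F_i|=2^E$ for all $i$, with $m=O(E^5)$, and with $\eta=1/(2m)$. They can be chosen to satisfy either one of the following.
\begin{enumerate}
\item $\hgt\K=O(\log E)$ and $\log t=O((\log E)^2)$.
\item $\dim\K\leq960$ and $\log t=O(\log E)$.
\end{enumerate}
\end{thm}

\subsection{Prescribed subfamilies}

A family $\A$ is an \emph{FC-family} if, in every union-closed family containing $\A$, some point of $\bigcup\A$ lies in at least half of the members. A single set of size $1$ or $2$ is an FC-family, while a single set of size $3$ is not \cite{SR1,SR2}. Poonen \cite{Poonen} characterized FC-families by a system of linear inequalities; see \cite{Vaughan,Pulaj} for later work.

When $\A$ is not an FC-family, one might still hope to use it to locate a frequent point outside $\bigcup\A$. The Mixing Theorem shows that this is as hard as the general problem.

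\begin{thm}\label{thm:FC}
If $\A$ is not an FC-family and Frankl's Conjecture is false, then $\A$ is contained in a thin family. In particular, the conjecture is equivalent to its restriction to union-closed families that contain a $3$-element set.
\end{thm}

\subsection{What remains open}

Our results are reductions. We neither prove nor disprove Conjecture~\ref{conj:Frankl}. We also do not settle the cases of semimodular lattices and of intervals in subgroup lattices, which are left open in \cite{AWZ}. Our lattices contain copies of the original counterexample, so we have no control over their membership in those classes.

\subsection{Organization}

Section~\ref{sec:Tournaments} proves Theorem~\ref{thm:Input} and deduces Theorem~\ref{thm:Main}, assuming the Mixing Theorem. Section~\ref{sec:Mixing} proves the Mixing Theorem, and then obtains Theorem~\ref{thm:FC} and a variant for constants below $\frac12$.

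\section{Families, tournaments, and lattices}\label{sec:Tournaments}

We regard families as posets under inclusion. Passing to a subfamily does not increase height or dimension, and both parameters are subadditive on products. A product of thin families is thin.

\subsection{From families to lattices}

For a union-closed family $\F$, let $L(\F)$ be $\F\cup\{\emptyset\}$ ordered by reverse inclusion. This is a lattice with $\one=\emptyset$. Its height and dimension exceed those of $\F$ by at most $1$. For $u\in\bigcup\F$, let $a_u$ be the union of all members that avoid $u$. The interval $[a_u,\one]$ consists exactly of the elements of $L(\F)$ that avoid $u$. The following translation is standard.

\begin{lem}\label{lem:Dictionary}
If $\F$ is thin, then $L(\F)$ is a counterexample to Conjecture~\ref{conj:Frankl}. Conversely, if there is a counterexample, then there is a thin family.
\end{lem}

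\begin{proof}
Each $A\in L(\F)$ is the join of the elements $a_u$ with $u\notin A$. Hence every join-irreducible has the form $a_u$. If $\F$ is thin, then $|[a_u,\one]|>\frac12|L(\F)|$ for all $u$.

Conversely, given a counterexample $L$ and $z\in L$, let $A_z$ be the set of join-irreducibles not below $z$. These sets are distinct and satisfy $A_y\cup A_z=A_{y\wedge z}$. Each join-irreducible lies in fewer than half of them.
\end{proof}

Generation by three join-irreducibles can be arranged once and for all.

\begin{lem}\label{lem:Three}
Suppose that a thin family exists. Then there is a thin family $\HH_0$ such that, for every union-closed $\F$, the top of $L(\HH_0\times\F)$ is a join of three join-irreducibles.
\end{lem}

\begin{proof}
Let $\K$ consist of the nonempty subsets of $\{1,2,3\}$, and let $\F_i=\{\{i\}\}$ for $i=1,2,3$. Let $\HH_0$ be the family given by Theorem~\ref{thm:Mixing} with $\eta=\frac16$. Every member of $\HH_0\times\F$ meets $\{1,2,3\}$, so $a_1\vee a_2\vee a_3=\one$.

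Fix $u\in\{1,2,3\}$. Since $\K\times\{W\}\subseteq\HH_0$, there is a set $A$ avoiding $u$ such that both $A$ and $A\cup\{u\}$ belong to $\HH_0\times\F$. It follows that $a_u\cup\{u\}$ is a member. Every member that properly contains $a_u$ also contains $u$. Thus $a_u$ covers only $a_u\cup\{u\}$ in the lattice, and is join-irreducible.
\end{proof}

\subsection{Families from pairs of tournaments}

In a tournament, write $N(x)$ for the set of vertices beaten by $x$, and put $N(S)=\bigcup_{x\in S}N(x)$. The \emph{in-degree} of $x$ is the number of vertices that beat it. For every $S$, the set $S\setminus N(S)$ has at most one element.

The idea of the construction is as follows. Each vertex $x$ owns a block of points. The members of $\F_x$ vary on this block, and they contain all blocks owned by vertices that $x$ beats. In any union of such sets at most one block still varies, so the union-closure is not much larger than one $\F_x$.

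A point in the block of $x$ occurs in $\F_x$, and in $\F_y$ for each $y$ that beats $x$. We therefore want in-degrees slightly below the average, which is impossible at all vertices simultaneously. We get around this by giving each vertex two blocks, governed by two tournaments. In each tournament, the surplus in-degree goes to vertices whose block is empty.

An \emph{$E$-balanced pair} consists of tournaments $T_0,T_1$ on a set $X$, together with a \emph{level function} $a:X\to\{0,\dots,E\}$, such that:
\begin{enumerate}
\item[(B1)] $T_0$ and $T_1$ orient $\{x,y\}$ in the same way whenever $|a(x)-a(y)|\geq2$.
\item[(B2)] A vertex $x$ has in-degree at most $(|X|-3)/2$ in $T_0$ if $a(x)>0$, and in-degree at most $(|X|-3)/2$ in $T_1$ if $a(x)<E$.
\end{enumerate}
We write $N_0$ and $N_1$ for the operators $N$ of the two tournaments.

For a set $U$, let $\PP(U)$ consist of $U$ and the sets $U\setminus\{u\}$ with $u\in U$. This is a union-closed family with $|U|+1$ members. Given an $E$-balanced pair, choose pairwise disjoint blocks $U_x,V_x$ for $x\in X$, with
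\[
|U_x|=2^{a(x)}-1,\qquad|V_x|=2^{E-a(x)}-1.
\]
Define
\begin{equation}\label{eq:Fx}
\F_x=\Bigl\{B\cup B'\cup\bigcup_{y\in N_0(x)}U_y\cup\bigcup_{y\in N_1(x)}V_y\ :\ B\in\PP(U_x),\ B'\in\PP(V_x)\Bigr\}.
\end{equation}
Each $\F_x$ is union-closed and has $2^E$ members. Let $\K$ be the union-closed family generated by all the $\F_x$.

A point of $U_x$ occurs in $\F_y$ only when $y=x$ or $y$ beats $x$ in $T_0$. If $U_x$ is nonempty then $a(x)>0$, so by (B2) there are at most $(|X|-1)/2$ such $y$. The same argument applies to $V_x$. Hence the hypotheses of Theorem~\ref{thm:Mixing} hold with
\begin{equation}\label{eq:Parameters}
m=|X|,\qquad\eta=\frac1{2|X|},\qquad t=\frac{|\K|}{2^E}.
\end{equation}

Two properties of tournaments will control $\K$. A \emph{ladder of length $k$} is a list of pairs of vertices $(x_1,y_1),\dots,(x_k,y_k)$ such that $y_j$ beats $x_j$ for every $j$, but $y_i$ does not beat $x_j$ when $i<j$. In a ladder the $x_j$ are distinct, and so are the $y_j$.

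A tournament is \emph{$d$-listable} if there are $d$ sequences, each consisting of distinct vertices, with the following property. For every vertex $x$ and every $y\in N(x)\cup\{x\}$, some sequence contains $y$ and has all of its entries before $y$ in $N(x)$.

\begin{lem}\label{lem:Closure}
Let $\K$ be constructed as above from an $E$-balanced pair.
\begin{enumerate}
\item If neither tournament has a ladder of length greater than $k$, then $\hgt\K\leq10k+4$ and $|\K|\leq2^{E+1}(|X|+1)^{2k+2}$.
\item If both tournaments are $d$-listable, then $\dim\K\leq4d$ and $|\K|\leq2^{E+1}(|X|+1)^{2d+2}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $A\in\K$, let $S(A)$ be the set of $x\in X$ such that $A$ contains a member of $\F_x$. The set $S(A)$ increases with $A$. Since each $\F_x$ is union-closed, $A$ is a union of one member of $\F_x$ for each $x\in S(A)$. Writing $S=S(A)$, call $(N_0(S),N_1(S))$ the \emph{pattern} of $A$. Then
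\begin{equation}\label{eq:Form}
A=\bigcup_{z\in N_0(S)}U_z\ \cup\bigcup_{z\in N_1(S)}V_z\ \cup\ B\cup B'.
\end{equation}
Here $B\in\PP(U_x)$ if $S\setminus N_0(S)=\{x\}$, and $B=\emptyset$ if $S\subseteq N_0(S)$. Similarly, $B'\in\PP(V_y)$ if $S\setminus N_1(S)=\{y\}$, and $B'=\emptyset$ otherwise.

Suppose that $x$ and $y$ both exist and are distinct. Then $x$ beats $y$ in $T_0$, while $y$ beats $x$ in $T_1$. By (B1) we have $a(x)\leq a(y)+1$, so there are at most $2^{a(x)}2^{E-a(y)}\leq2^{E+1}$ choices for $(B,B')$. In all other cases there are at most $2^E$ choices. If $\Pi$ denotes the number of patterns, it follows that
\begin{equation}\label{eq:Count}
|\K|\leq\Pi\,(|X|+1)^2\,2^{E+1}.
\end{equation}

(1) Fix $i\in\{0,1\}$ and $S\subseteq X$, and take $S'\subseteq S$ minimal with $N_i(S')=N_i(S)$. Each vertex of $S'$ beats a vertex that no other vertex of $S'$ beats. This gives a ladder of length $|S'|$, so $|S'|\leq k$. Therefore $\Pi\leq(|X|+1)^{2k}$, and the size bound follows from \eqref{eq:Count}.

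Now move up a chain in $\K$. At each step where $N_i(S(A))$ grows, record a new element of that set and a vertex of $S(A)$ that beats it. The recorded pairs form a ladder in $T_i$. Thus the pattern changes at most $2k$ times.

Consider a stretch of the chain with constant pattern, and let $S$ belong to its largest member. By \eqref{eq:Form}, the members of the stretch differ only on the blocks $U_x$ with $x\in S\setminus N_0(S)$ and $V_y$ with $y\in S\setminus N_1(S)$. There are at most two such blocks. Since $\PP(U)\cup\{\emptyset\}$ has height at most $2$, the stretch has at most five members. The whole chain therefore has at most $5(2k+1)$ members.

(2) Each $N_i(x)$ is a union of initial segments of the $d$ sequences for $T_i$, and hence so is each $N_i(S)$. Thus $\Pi\leq(|X|+1)^{2d}$, which gives the size bound.

Fix a linear order on each block. From a sequence $z_1,z_2,\dots$ for $T_0$, form two lists of points. Both run through $U_{z_1},U_{z_2},\dots$ in turn. One lists each block in increasing order, and the other lists each block in decreasing order. Do the same for $T_1$ with the blocks $V_z$. This produces $4d$ lists.

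Every member of $\PP(U)$ is the union of an initial segment and a final segment of $U$. Applying listability with $y\in N_i(x)$, and also with $y=x$, we see that every set in \eqref{eq:Fx} is a union of initial segments of our lists. The same is then true of every $A\in\K$. Assign to $A$, for each list, the length of the longest initial segment contained in $A$. This is an order embedding of $\K$ into a product of $4d$ chains.
\end{proof}

\subsection{Two constructions of balanced pairs}

The first construction is random. Its estimate for ladders follows the usual first-moment bound for transitive subtournaments \cite{EM}.

\begin{lem}\label{lem:Random}
For all sufficiently large $E$ there is an $E$-balanced pair with $|X|=(E+1)E^4$ in which every ladder has length $O(\log E)$.
\end{lem}

\begin{proof}
Place $E^4$ vertices on each level $0,\dots,E$, and put $\beta_j=(E-j)/(4E)$. Orient the edges of $T_0$ independently. A vertex on level $j+1$ beats a vertex on level $j$ with probability $\frac12+\beta_j$, and all other edges are oriented by fair coins. Form $T_1$ by the same rule with the numbering of the levels reversed. For edges that do not join consecutive levels, use the same coins in both tournaments. Then (B1) holds.

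Since $\beta_E=0$, a vertex on any level $j\geq1$ has expected in-degree in $T_0$ equal to
\[
\frac{|X|-1}2+E^4(\beta_j-\beta_{j-1})=\frac{|X|-1}2-\frac{E^3}4.
\]
By Hoeffding's inequality, its in-degree exceeds this by $E^3/8$ or more with probability at most $\exp(-E^6/(32|X|))\leq e^{-E/64}$. The same holds in $T_1$ on the levels $j\leq E-1$. So (B2) holds with probability tending to $1$.

A proposed ladder of length $k$ imposes conditions on the $\binom k2$ distinct ordered pairs $(y_i,x_j)$ with $i<j$. At most $k$ of these have equal entries, and each edge accounts for at most two of the others. Thus at least $k(k-3)/4$ edges must have a prescribed orientation. Each orientation has probability at most $\frac34$. Hence the probability that either tournament has a ladder of length $k$ is at most
\[
2\,|X|^{2k}\left(\tfrac34\right)^{k(k-3)/4}.
\]
This tends to $0$ for $k=\lceil24\log|X|\rceil+3$, because $(3/4)^6<1/4$.
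\end{proof}

The second construction is explicit.

\begin{lem}\label{lem:Circle}
For every $E\geq24$ there is an $E$-balanced pair with $|X|=O(E^2)$ in which both tournaments are $240$-listable.
\end{lem}

\begin{proof}
Put $w=2E+1$, $n=8w+1$ and $X=\Z_w\times\Z_n$. We call $\{i\}\times\Z_n$ \emph{column $i$}. The level of a vertex in column $i$ is the distance from $i$ to $0$ in the cycle $\Z_w$.

Fix $z\in\Z_w$. For $j\in\Z_w$ let $b_j=4w-\overline{j-z}$, where the bar denotes the least nonnegative residue modulo $w$. Thus $3w<b_j\leq4w$. Let $(i,\sigma)$ beat $(j,\tau)$ in the following cases, with differences taken in $\Z_w$ or $\Z_n$ as appropriate:
\begin{itemize}
\item $i-j\in\{2,\dots,E\}$;
\item $i=j$ and $\sigma-\tau\in\{1,\dots,4w\}$;
\item $i=j+1$ and $\sigma-\tau\in\{1,\dots,b_j\}$;
\item $i=j-1$ and $\tau-\sigma\notin\{1,\dots,b_i\}$.
\end{itemize}
This defines a tournament. A vertex in column $j$ has in-degree
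\[
(E-1)n+4w+b_j+(n-b_{j-1})=\frac{|X|-1}2+b_j-b_{j-1},
\]
which equals $(|X|-3)/2$ for $j\neq z$. Take $z=0$ for $T_0$ and $z=E$ for $T_1$. Then (B2) holds. The two tournaments differ only between adjacent columns, so (B1) holds as well.

It remains to prove listability. Let $R\subseteq\Z_w$ consist of the multiples of $3$ between $0$ and $E/2-2$. Three consecutive translates of $R$ cover more than $E/2-2\geq w/5$ consecutive residues. So we can fix $15$ translates of $R$ that cover $\Z_w$.

Choose one of these translates, a direction in which to traverse it, an \emph{anchor} $p\in\{0,2w,4w,6w\}$, and a sign $\varepsilon=\pm1$. Form the sequence that runs through the columns of the translate in the chosen direction, listing each column completely in the order $p,p+\varepsilon,p+2\varepsilon,\dots$. There are $15\cdot2\cdot4\cdot2=240$ such sequences.

Let $x$ be in column $i$, and let $y\in N(x)\cup\{x\}$ be in column $j$. Then $j=i-\delta$ for an integer $\delta$ with $-1\leq\delta\leq E$. Take a translate that contains $j$. Traverse it in steps of $+3$ if $\delta\leq E/2$, and in steps of $-3$ otherwise. Every column listed before $j$ is then $i-\delta'$ for some $2\leq\delta'\leq E$, and so lies entirely in $N(x)$.

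Within column $j$, the set $N(x)$ is either the whole column or a cyclic interval $I$ with more than $3w$ elements. In the first case any anchor and sign will do. In the second case $I$ contains an anchor, and $y$ either belongs to $I$ or, when $y=x$, immediately follows it. Start from that anchor, and choose the sign that leads to $y$ through $I$. All entries before $y$ in the resulting sequence lie in $N(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Input}]
Use the families \eqref{eq:Fx}, whose parameters are given in \eqref{eq:Parameters}. Part (1) follows from Lemmas~\ref{lem:Random} and~\ref{lem:Closure}(1). Part (2) follows from Lemmas~\ref{lem:Circle} and~\ref{lem:Closure}(2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}}

By Lemma~\ref{lem:Dictionary} there is a thin family $\G$. Fix $\G$, and fix $\HH_0$ as in Lemma~\ref{lem:Three}. Implied constants may now depend on these two families.

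For large $E$, apply Theorem~\ref{thm:Mixing} to the families of Theorem~\ref{thm:Input}. We obtain a thin family $\HH\subseteq\K\times\G^r$ with $r=O(\log E+\log t)$ and $|\HH|\geq|\K|\geq2^E$. Put $L=L(\HH_0\times\HH)$. By Lemmas~\ref{lem:Dictionary} and~\ref{lem:Three}, this lattice is a counterexample whose top is a join of three join-irreducibles. Moreover, $\log E\leq\log\log|L|$.

With the first choice in Theorem~\ref{thm:Input},
\[
\hgt L\leq1+\hgt\HH_0+\hgt\K+r\hgt\G=O((\log E)^2).
\]
With the second choice,
\[
\dim L\leq1+\dim\HH_0+960+r\dim\G=O(\log E).
\]
Letting $E$ tend to infinity proves the theorem. Corollary~\ref{cor:Equiv} follows, since $\omega(|L|)\geq C$ for all large $L$.\qed

\section{Proof of Theorem~\ref{thm:Mixing}}\label{sec:Mixing}

Let $g=|\G|\geq2$, and let $q<\frac12$ be the largest proportion of members of $\G$ that contain a common point. Fix an integer $Q\geq16$ with $q+2/Q\leq\frac12$. Note that $t\geq1$. Let $\ell$ be the least even integer with
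\begin{equation}\label{eq:Length}
2^{\ell/2}\geq\frac{2mQ^2t}{\eta},
\end{equation}
and put $r=Q\ell$. Since $\log(mt/\eta)\geq1$, we have $r\leq c\log(mt/\eta)$ for a constant $c$ that depends only on $\G$.

We first choose a code, by the standard random argument. Pick words $w_1,\dots,w_m\in\Z_Q^{\ell}$ independently and uniformly. For $i\neq j$ and $\alpha\in\Z_Q$, the probability that $w_i-w_j$ takes the value $\alpha$ in at least $\ell/2$ positions is at most $2^\ell Q^{-\ell/2}\leq2^{-\ell}$. By \eqref{eq:Length} we have $m^2Q2^{-\ell}<1$. We may therefore fix words for which none of these events occurs.

Index the factors of $\G^r$ by $\{1,\dots,\ell\}\times\Z_Q$. For each \emph{label} $\lambda=(i,\alpha)\in\{1,\dots,m\}\times\Z_Q$, put
\[
\F_\lambda=\F_i,\qquad C_\lambda=\{(k,\,w_i(k)+\alpha):1\leq k\leq\ell\}.
\]
Then $|C_\lambda|=\ell$, and $|C_\lambda\cup C_\mu|\geq3\ell/2$ for $\lambda\neq\mu$. For each fixed $i$, the $Q$ sets $C_{(i,\alpha)}$ partition the set of factors.

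Let $\G_\lambda$ consist of those members of $\G^r$ that equal the largest member of $\G$ in every factor indexed by $C_\lambda$. Define
\begin{equation}\label{eq:H}
\HH=\bigcup_\lambda\,(\F_\lambda\times\G_\lambda)\ \cup\ \bigcup_{\lambda\neq\mu}\bigl(\K\times(\G_\lambda\cap\G_\mu)\bigr).
\end{equation}
Each $\F_\lambda\times\G_\lambda$ is union-closed. Since each $\G_\lambda$ is an up-set of $\G^r$, the union of two members with different labels lies in the second part of \eqref{eq:H}. So does any union that involves a member of the second part. Hence $\HH$ is union-closed. It clearly has at least two members, and $\K\times\{W\}\subseteq\HH\subseteq\K\times\G^r$.

It remains to count. Put
\[
M=\sum_\lambda|\F_\lambda\times\G_\lambda|=Qs\,g^{r-\ell},\qquad
\rho=\binom{mQ}2|\K|\,g^{r-3\ell/2}.
\]
The second part of \eqref{eq:H} has at most $\rho$ members. The sizes of the pairwise intersections of the families $\F_\lambda\times\G_\lambda$ also sum to at most $\rho$, so $|\HH|\geq M-\rho$. By \eqref{eq:Length},
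\begin{equation}\label{eq:Error}
0<\frac\rho M\leq\frac{mQt}2\,2^{-\ell/2}\leq\frac\eta{4Q}.
\end{equation}

Fix a point $u$, and count its occurrences in the families $\F_\lambda\times\G_\lambda$ with multiplicity. If $u$ belongs to the ground set of $\K$, the count is at most $(\frac12-\eta)M$ by hypothesis. Otherwise $u$ belongs to one factor of $\G^r$. The labels $\lambda$ for which this factor lies in $C_\lambda$ contribute exactly $M/Q$ to $M$. For every other label, at most a proportion $q$ of the members contain $u$. The count is then at most $(q+1/Q)M\leq(\frac12-1/Q)M$.

In both cases the count is at most $(\frac12-\eta/Q)M$. By \eqref{eq:Error}, the number of members of $\HH$ that contain $u$ is at most
\begin{equation}\label{eq:Final}
\Bigl(\frac12-\frac\eta Q\Bigr)M+\rho\ \leq\ \frac M2-3\rho\ <\ \frac{M-\rho}2\ \leq\ \frac{|\HH|}2.
\end{equation}
Thus $\HH$ is thin.\qed

\subsection{Generalizations}

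Formula \eqref{eq:H} gives slightly more than was stated. Let $A\subseteq\bigcup\K$. If $\K$ and all the $\F_i$ are closed under taking the union with $A$, then so is $\HH$. We combine this observation with the decomposition into fibers used by Poonen \cite{Poonen}.

\begin{proof}[Proof of Theorem~\ref{thm:FC}]
Let $S=\bigcup\A$, and let $\G$ be thin. Since $\A$ is not an FC-family, there is a union-closed $\F\supseteq\A$ in which each point of $S$ lies in fewer than half of the members. Let $Y_1,\dots,Y_m$ be the distinct sets $B\setminus S$ with $B\in\F$, and put
\[
\F_i=\{B\cap S:B\in\F,\ B\setminus S=Y_i\}.
\]
Each $\F_i$ is union-closed, and is closed under union with every member of $\A$. Counted with multiplicity, the members of the $\F_i$ correspond bijectively to those of $\F$. So Theorem~\ref{thm:Mixing} applies, with $\K$ the power set of $S$ and some $\eta>0$. It yields a thin family $\HH$ that is closed under union with every member of $\A$.

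The family $\HH'=\HH\times\G^{|S|+1}$ has the same closure property. For every point, the members of $\HH'$ that avoid it outnumber those that contain it by at least $2^{|S|+1}$. Adjoin to $\HH'$ all unions of members of $\A$. This adds at most $2^{|S|}$ sets, and the result is union-closed. It is therefore a thin family containing $\A$.
\end{proof}

The value $\frac12$ plays no special role in the proof of Theorem~\ref{thm:Mixing}. Consequently, generation by three join-irreducibles does not help with the approximate form of the conjecture either.

\begin{prop}
Let $\frac13<\theta\leq\frac12$. Suppose that every lattice $L$ whose top is a join of three join-irreducibles has a join-irreducible $a$ with $|[a,\one]|\leq(1-\theta)|L|$. Then the same is true of every lattice with at least two elements.
\end{prop}

\begin{proof}
Redefine \emph{thin} by requiring that each point lie in a proportion less than $\theta$ of the members. The proof of Lemma~\ref{lem:Dictionary} translates between such families and lattices that violate the stated inequality. In Theorem~\ref{thm:Mixing}, replace $\frac12-\eta$ by $\theta-\eta$, and choose $Q$ with $q+2/Q\leq\theta$. The proof is unchanged, except that \eqref{eq:Final} ends with
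\[
\theta M-3\rho<\theta(M-\rho)\leq\theta|\HH|.
\]
Lemma~\ref{lem:Three} now holds with $\eta=\theta-\frac13$. Applying it with $\F=\{\emptyset\}$ turns any violation of the inequality into one whose top is a join of three join-irreducibles.
\end{proof}

\end{document}
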